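\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{remark}[subsection]{Remark}
\newtheorem*{assumption*}{Assumption}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\pow#1{[\![#1]\!]}
\def\lau#1{(\!(#1)\!)}
\def\is{\equiv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}

\title{The exact modulus of modular supercongruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F(t)$ be a modular form of weight $k$ expanded in a Hauptmodul $t$, let $F_n(t)$ be the
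sum of its terms of degree $<n$, and let $t^\sigma=t(q^p)$. For certain forms of weight $1$
and $2$, Beukers proved that $F(t)\is F_p(t)F(t^\sigma)$ modulo $p^{k+1}$. We prove that
$F(t)F_n(t^\sigma)\is F_{np}(t)F(t^\sigma)$ modulo $(np)^s$ for all $n$, in every weight and
for almost all $p$. The number $s$ is read off from the local exponents of the differential
equation of $F$, and it is best possible. In fact we find the exact modulus for each $n$, also
when $t$ is not a Hauptmodul.

For general $F$ we show that the congruence modulo $p^2$ does not imply the expected ones
modulo $p^{2r}$. We also show that, among irreducible equations, only symmetric powers of
second order equations can give the congruence modulo $p^3$ for infinitely many $p$.
\end{abstract}

\maketitle

\section{Introduction}
We begin with the Ap\'ery numbers $A_n=\sum_j\binom nj^2\binom{n+j}j^2$. Their generating
series $F(t)$ has the modular parametrization
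$$
t=\left(\frac{\eta_1\eta_6}{\eta_2\eta_3}\right)^{12},\qquad
F(t)=\frac{(\eta_2\eta_3)^7}{(\eta_1\eta_6)^5},\qquad
\eta_m=q^{m/24}\prod_{j\ge1}(1-q^{mj}).
$$
For a prime $p$ we view $t^\sigma=t(q^p)$ as a power series in $t$. We write $F_n(t)$ for the
sum of the terms of $F$ of degree $<n$ and put
$$
\Delta_n=F(t)F_n(t^\sigma)-F_{np}(t)F(t^\sigma).
$$
Congruences between power series are taken in $\Z_p\pow t$, so only the $p$-part of a modulus
matters. Beukers \cite{Be} proved that $\Delta_1\is0\pmod{p^3}$ for $p\ge5$. Our results give
the following.

\begin{theorem}\label{thm:apery}
For the Ap\'ery numbers, every prime $p\ge5$ and every $n\ge1$ we have
$$
\Delta_n\is0\pmod{(np)^3\gcd(A_{n-1},A_n)}.
$$
If $p$ exceeds a bound independent of $n$, then no higher power of $p$ divides $\Delta_n$.
\end{theorem}

More generally, let $F=\sum g_jt^j$ with $g_0=1$ be annihilated by a linear differential
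operator over $\Q(t)$ with maximal unipotent monodromy (MUM) at $t=0$. There is a second
solution $F\log q$ with $q\in t+t^2\Q\pow t$. The inverse series $t(q)$ is the \emph{mirror
map} and $t^\sigma=t(q^p)$ is the \emph{excellent Frobenius lift}, which goes back to Dwork
\cite{Dw}. Define $\Delta_n$ as above. We study the congruence
\begin{equation}\label{first}
\Delta_1\is0\pmod{p^s},\qquad\text{that is,}\quad F(t)\is F_p(t)F(t^\sigma)\pmod{p^s},
\end{equation}
and its strengthening
\begin{equation}\label{all}
\Delta_n\is0\pmod{(np)^s}\qquad\text{for all }n\ge1.
\end{equation}
The coefficient of $t^{np}$ in $\Delta_n$ is $g_{np}-g_n$, so \eqref{all} also contains a
two-term congruence. We denote by $v$ the least $p$-adic valuation of the coefficients of a
series.

For $s=1$, \eqref{first} and \eqref{all} are the congruences of Lucas and Dwork. See
\cite{BTY} for the former in the modular case, and \cite{MV,BV2} for the latter in the case of
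constant term sequences. The main theorems of Beukers \cite[Theorems 1.4 and 1.13]{Be} give
\eqref{first} with $s=k+1$ for forms of weight $k=1,2$. He requires a single zero, of order at
most $1$, at the pole of a Hauptmodul $t$. In addition the form must be an $\eta$-product or
the order of the zero must be $<1/(k+1)$. He asks which $F$ satisfy \eqref{first}. He also
reports that \eqref{first} with $s\ge2$ always appears to be accompanied by
$\Delta_{p^{r-1}}\is0\pmod{p^{2r}}$ for all $r$; compare \cite[Conjecture 7.5]{BV3}. The
closest result we know is due to Pineda Montoya \cite{PM}. He proves \eqref{all} with $s=2$
when $g_j$ is a product of numbers $(mj)!/j!^m$, and for multivariable analogues, and deduces
the conjecture of \cite{BV3}.

We first keep the groups used in \cite{Be}, but allow any weight and drop all conditions on
the zeros and the shape of the form.

\begin{assumption*}[{\bf A}]
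Let $\Gamma$ be $\Gamma_0(N)$ or an extension of it by Atkin--Lehner involutions, and let
$q=e^{2\pi i\tau}$.
\begin{enumerate}
\item $t\in q+q^2\Z\pow q$ is a Hauptmodul for $\Gamma$.
\item $\Theta=F(t)\in1+q\Z\pow q$ is a holomorphic modular form of weight $k\ge1$ for $\Gamma$
with a character of order at most $2$. On $\Gamma_0(N)$ this is a Dirichlet character $\chi$
modulo $N$, which is trivial if $\Gamma\ne\Gamma_0(N)$.
\end{enumerate}
\end{assumption*}

Let $\rho$ be the order of $\Theta$ at the pole of $t$, measured in the parameter $1/t$. Let
$e$ be the order of the stabilizer of that point in $\Gamma$ modulo scalars, so that $e=\infty$
at a cusp. If $\Theta$ has a zero where $t$ is finite, put $s=0$. Otherwise put
\begin{equation}\label{s-hauptmodul}
s=\#\{\,j\in\{0,1,\ldots,k\}\ :\ \rho+j/e\le1\,\}.
\end{equation}
This is the number of local exponents $\le1$ of the differential equation of $F$ at $t=\infty$.

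\begin{theorem}\label{thm:A}
Suppose Assumption (A) holds. Then, for all but finitely many primes $p$,
\begin{enumerate}
\item[(i)] $\Delta_n\is0\pmod{(np)^s}$ for all $n\ge1$,
\item[(ii)] $\Delta_1\not\is0\pmod{p^{s+1}}$.
\end{enumerate}
If $e=\infty$, then (i) holds for every $p\nmid N$. If $1<e<\infty$, then (i) holds for every
$p>k+1$ with $p\nmid6N$.
\end{theorem}

\begin{remark}\ \rm
\begin{itemize}
\item[--] The hypotheses of Beukers imply $s=k+1$. His two theorems are the case $n=1$, apart
from the pairs $(N,p)=(3,2),(2,3)$, where we add nothing.
\item[--] If $e=1$, then $s\le1$. So the primes in (i) are explicit whenever $s\ge2$.
\item[--] For $g_j=\binom{2j}j^2$ and $g_j=(3j)!/j!^3$, part (i) is contained in \cite{PM}. For
the form ${}_2F_1(1/3,1/3;1|{-27t})^3$ of weight $3$ we have $s=4$. The resulting two-term
congruence is due to Shvets \cite{Sh}.
\end{itemize}
\end{remark}

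As in \cite{Be}, one can specialize $t$ to a CM-value.

\begin{corollary}\label{cor:CM}
Suppose Assumption (A) holds with $e>1$. Let $p\nmid6N$ be a prime, with $p>k+1$ if
$e<\infty$. Let $\alpha$ be an imaginary quadratic number in the upper half plane with
$N|\alpha|^2,N(\alpha+\overline\alpha)\in\Z$. Suppose that $p=|c\alpha+d|^2$ with $c\in N\Z$
and $d\in\Z$. Suppose also that, for some embedding $\overline\Q\subset\overline\Q_p$, the
number $c\alpha+d$ is a unit and $t_0=t(\alpha)$ lies in $\Z_p$. Then for all $n\ge1$,
$$
F_{np}(t_0)\is\chi(d)(c\alpha+d)^kF_n(t_0)\pmod{(np)^s}.
$$
\end{corollary}

For example, take $N=2$, $t=\eta_2^{24}/\eta_1^{24}$ and $\Theta=\eta_1^{16}/\eta_2^8$. Then
$k=4$, $\rho=1$, $e=\infty$ and $s=5$. We have $F=\sum B_j(-t)^j$ with
$B_j=\sum_l\binom{2l}l^3\binom{2j-2l}{j-l}^3$, and $t((1+i)/2)=-1/64$. So for an odd prime
$p=a^2+b^2$, with $a+bi$ a $p$-adic unit,
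$$
\sum_{j<np}\frac{B_j}{64^j}\is(a+bi)^4\sum_{j<n}\frac{B_j}{64^j}\pmod{(np)^5}.
$$
Many CM-specializations with $n=1$ and $k=2$ are worked out in \cite{SY}. Related congruences
for longer hypergeometric sums at special arguments are proven in \cite{GZ,MP}.
\medskip

We now drop the condition that $t$ is a Hauptmodul, and allow $\Theta$ to have poles and branch
points. Write $D=\frac1{2\pi i}\frac d{d\tau}$ and $\theta=t\frac d{dt}$.

\begin{assumption*}[{\bf B}]
Let $\Gamma$ be as in Assumption (A), let $k,m,w$ be positive integers and let
$q=e^{2\pi i\tau/w}$.
\begin{enumerate}
\item $\Gamma$ has a Hauptmodul $h\in q^w+q^{2w}\Z\pow{q^w}$.
\item $t\in q+q^2\Q\pow q$ and $h\in\Q(t)$.
\item $\Theta=F(t)\in1+q\Q\pow q$ and $\Theta^{2m}/(Dt)^{km}\in\Q(t)$.
\end{enumerate}
\end{assumption*}

Assumption (A) implies (B) with $h=t$ and $m=w=1$. Under (B), the functions $\tau^j\Theta$
with $0\le j\le k$ span the kernel of the operator $L=\theta^{k+1}+\cdots$ given by
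\begin{equation}\label{L}
LA=\Theta\cdot(t/Dt)^{k+1}D^{k+1}(A/\Theta).
\end{equation}
Its coefficients lie in $\Q(t)$. Indeed, the functions $\tau^j(Dh)^{k/2}$ satisfy an equation
of order $k+1$ over $\Q(h)$, see \cite[\S5.4]{Za}, and $\Theta/(Dh)^{k/2}$ is a root of a
rational function of $t$.

For $c\in\C$ let $l_c$ be the least integer $\ge0$ that is not a local exponent of $L$ at $c$.
Counting with multiplicity, define
$$
s_c=\#\{\text{exponents at $c$ that are}<l_c\},\qquad
s_\infty=\#\{\text{exponents at $\infty$ that are}\le1\},
$$
and put $s=\min_{c\in\PP^1(\C)}s_c$. At a regular point $s_c=k+1$. We shall see that this $s$
agrees with the earlier one under Assumption (A). Finally, \eqref{first} cannot hold even
modulo $p$ unless
\begin{equation}\label{rational}
F(t)^{p-1}\bmod p\ \text{ lies in }\ \F_p(t).
\end{equation}

\begin{theorem}\label{thm:B}
Suppose Assumption (B) holds. There is an integer $n_0\ge1$, equal to $1$ if $s=s_\infty$ or
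$s=0$, such that for all sufficiently large primes $p$ satisfying \eqref{rational},
\begin{enumerate}
\item[(i)] $\Delta_n\is0\pmod{(np)^s}$ for all $n\ge1$,
\item[(ii)] $\Delta_{n_0}\not\is0\pmod{p^{s+1}}$,
\item[(iii)] if $s=k+1$, then $v(\Delta_n)=k+1+v(LF_n)$ for all $n\ge1$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:exact} gives the exact value of $v(\Delta_n)$ for $1\le s\le k$ as well.
Theorem \ref{thm:B} applies to all equations listed in \cite[Appendices B and C]{Be}, including
those for which only computer evidence is given there. In particular it proves that Cooper's
sequences satisfy \eqref{first} modulo $p^2$ but not modulo $p^3$ when $p$ is large. The exact
moduli are listed in the Appendix.

An apparent singularity with exponents $0,2$ has $s_c=1$. This leads to a counterexample to
the general expectation in \cite{Be} that we quoted above.

\begin{proposition}\label{prop:counter}
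Let $a\in\Z$ and $F(t)=\sum_{j\ge0}\binom{2j}j^2(t+at^2)^j$. Then $\Delta_1\is0\pmod{p^2}$ for
all odd primes $p$. However, for each odd prime $p$ we have $\Delta_p\not\is0\pmod{p^4}$ for
all $a$ in more than half of the residue classes modulo $p^2$.
\end{proposition}

For instance, $a=1$ gives $g_9-g_3=3953743744-472=3^3\cdot146434936$, which is not divisible
by $3^4$.

Our last result assumes no modularity. It shows that a congruence modulo $p^3$ forces the
differential equation to have the shape \eqref{L}.

\begin{theorem}\label{thm:converse}
Let $L$ be a MUM operator over $\Q(t)$ of order $k+1\ge2$ that is irreducible over $\C(t)$.
Suppose there are infinitely many primes $p$ such that $F,q\in\Z_p\pow t$ and \eqref{first}
holds. Then $s\le k+1$. If $s\ge3$, then $F,F\log q,\ldots,F\log^kq$ is a basis of solutions,
so $L$ is the $k$-th symmetric power of an operator of order two.
\end{theorem}

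Thus for an irreducible fourth order Calabi--Yau operator with non-constant Yukawa coupling,
\eqref{first} holds modulo $p^3$ for only finitely many $p$. We do not prove that $t(q)$ in
Theorem \ref{thm:converse} is modular. That question involves Wieferich primes: if $F$ is the
Ap\'ery series, then $F(2t)$ satisfies \eqref{first} modulo $p^3$ whenever
$2^{p-1}\is1\pmod{p^3}$.
\medskip

Theorems \ref{thm:A} and \ref{thm:B} are proven by studying $f_n=F_n(t)/\Theta$, a meromorphic
form of weight $-k$. Writing $f^\sigma(q)=f(q^p)$, we have
\begin{equation}\label{fn}
f_n=1+O(q^n),\qquad \Delta_n=\Theta\,\Theta^\sigma\,(f_n^\sigma-f_{np}).
\end{equation}
When $e=\infty$ a Hecke operator suffices, see Section \ref{sec:hecke}. A similar use of Hecke
operators, in positive weight, is made in \cite{Sh}. In general we lift $f_n$ to the $k$-th
symmetric power of de Rham cohomology and use the divisibility of Frobenius on the Hodge
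filtration. This technique is familiar from the work of Scholl \cite{Sc} and Coleman \cite{Co}.
The idea of recognizing a truncation by a degree bound is taken from \cite{Be}. Our induction
on $v(n)$ has a counterpart for second derivatives in \cite{PM}.

\section{Hecke operators, the case of a cusp}\label{sec:hecke}
In this section Assumption (A) holds and $p\nmid N$. Let $U(\sum a_jq^j)=\sum a_{pj}q^j$. For
a meromorphic form $f$ of weight $-k$ with the character of $\Theta$, put
$$
\mathcal Tf=f(p\tau)+\chi(p)p^k\sum_{b=0}^{p-1}f\Bigl(\frac{\tau+b}p\Bigr)
=f^\sigma+\chi(p)p^{k+1}Uf.
$$
This is $\chi(p)p^{k+1}$ times the usual Hecke operator. It commutes with the Atkin--Lehner
involutions when $\chi$ is trivial. Hence $\Theta\,\mathcal Tf$ is a rational function of $t$.
For $f=1/\Theta$ this function is congruent to $\Theta^{1-p}$ modulo $p$. So under Assumption
(A), condition \eqref{rational} holds for all $p\nmid N$.

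\begin{lemma}\label{lemma:hecke}
If $e=\infty$ and $s\ge1$, then $\Theta\,\mathcal Tf_n$ is a polynomial in $t$ of degree $<np$.
\end{lemma}

\begin{proof}
The form $f_n$ is holomorphic in the upper half plane, hence so is $\mathcal Tf_n$. For a cusp
$a=\gamma\infty$ with $\gamma\in SL(2,\Z)$, let $o_a(f)$ be the lowest exponent of $q$ in
$f|\gamma$. Since $s\ge1$, the form $\Theta$ vanishes only at the pole of $t$, and $\rho\le1$.
Therefore $o_a(f_n)\ge n\min(0,o_a(t))$.

Each term of $\mathcal Tf_n$ has order $p^{\pm1}o_{a'}(f_n)$ at $a$, where $a'=pa$ or
$(a+b)/p$. The denominators of $a$ and $a'$ have the same gcd with $N$. So these cusps of
$X_0(N)$ have the same width and are conjugate over $\Q$. As $t$ has rational coefficients,
$o_{a'}(t)=o_a(t)$. It follows that $o_a(\mathcal Tf_n)\ge np\min(0,o_a(t))$. Finally
$\rho>0$, because a form of positive weight has a zero. This gives the lemma.
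\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(i) for $e=\infty$]
We may assume $s\ge1$, so that $s=k+1$. We use induction on $v(n)$. Put $f_{n/p}=0$ if
$p\nmid n$. Then $Uf_n\is f_{n/p}\pmod{n^{k+1}}$. For $p\nmid n$ this says nothing, and for
$p\mid n$ it follows by applying $U$ to the induction hypothesis $f_n\is f_{n/p}^\sigma$. Hence
$$
\Theta\bigl(\mathcal Tf_n-f_{np}-\chi(p)p^{k+1}f_{n/p}\bigr)\is\Theta\,(f_n^\sigma-f_{np})
\pmod{(np)^{k+1}}.
$$
By Lemma \ref{lemma:hecke} the left side is a polynomial in $t$ of degree $<np$. By \eqref{fn}
the right side is $O(t^{np})$. So both sides vanish modulo $(np)^{k+1}$.
\end{proof}

\section{Geometric preparations}\label{sec:prep}
In Sections \ref{sec:prep}--\ref{sec:upper}, Assumption (B) holds. Let $Y=X_1(6N)$, in the
model over $\Z[1/6N]$ in which the cusp $\infty$ is rational. It carries the Hodge bundle
$\omega$. Let $X/\Q$ be the smooth projective curve whose function field is generated inside
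$\Q\lau q$ by $\Q(Y)$, $t$, and the quotient of $\Theta$ by a nonzero rational section of
$\omega^k$ on $Y$. Then $\Theta$ is a meromorphic section of $\omega^k$ on $X$. Under
Assumption (A) we have $X=Y$.

For a point $P$ of $X$ with $t(P)=c$, let $x=t-c$, or $x=1/t$ if $c=\infty$. Put
$e_P=\ord_Px$. Let $\kappa_P$ be the ramification index of $X\to Y$ at $P$, and let
$\kappa=\max\kappa_P$. Since the solutions of $L$ are $\Theta$ times polynomials in $\tau$, the
exponents at $c$ are $\rho_c+j\delta_c$ with $0\le j\le k$, where
$$
\rho_c=\frac{\ord_P\Theta}{e_P},\qquad
\delta_c=\begin{cases}0&\text{if $P$ is a cusp,}\\ \kappa_P/e_P&\text{otherwise.}\end{cases}
$$
Given $n$, we put $\nu_P=0$ if $c\ne\infty$ and $\nu_P=-ne_P$ if $c=\infty$. Note also that $F$
is not algebraic, because $Dh$ takes infinitely many values on a generic $\Gamma$-orbit. In
particular $LF_n\ne0$ for all $n$.

\begin{lemma}\label{lemma:local}
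Suppose $s\ge1$.
\begin{enumerate}
\item[(i)] We have $0<\rho_\infty\le1$, and $-1<\rho_c\le0$ for $c\ne\infty$. Hence
$\ord_Pf_n\ge\nu_P$ for all $P$.
\item[(ii)] If $P$ is not a cusp and $j<s$, then $\ord_PD^jf_n\ge\nu_P$.
\item[(iii)] If $s\le k$, then $\ord_PD^sf_n<\nu_P$ for some $n=n_0$ and some $P$ that is not a
cusp. If $s=s_\infty$ we can take $n_0=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition $s\ge1$ says that $\rho_\infty\le1$ and that $\rho_c\le0$ for $c\ne\infty$. The
sum of all $\rho_c$ is $k\deg\omega/\deg t>0$. This proves (i).

Let $P$ be a point that is not a cusp, with local parameter $z$. Near $P$, the derivation $D$
is a unit times $x^{1-\delta_c}\,d/dx$. If $c=\infty$, then
$D^jf_n=O(x^{1-n-\rho_c-j\delta_c})$. For $n=1$ this is the exact order, since $\rho_c>0$.

Now let $c\ne\infty$ and $l=l_c$. The local monodromy is finite, so $L$ has solutions in
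$\C\pow x$ of orders $0,\ldots,l-1$. Each polynomial $A$ is therefore a combination of these
plus $\beta(A)x^l+O(x^{l+1})$. Here $\beta(A)$ is a linear form in $A(c),\ldots,A^{(l)}(c)$ in
which $A^{(l)}(c)$ occurs. A solution divided by $\Theta$ is a polynomial in $\tau$. Hence, for
$j\le k$,
$$
D^jf_n=(\text{holomorphic})+\bigl(C_j\,\beta(F_n)+O(z)\bigr)\,x^{l-\rho_c-j\delta_c},
$$
where $C_j\ne0$ because $l$ is not an exponent. Part (ii) now follows from the definition of $s$.

For (iii), choose $c$ with $s_c=s$. At a cusp $s_c$ is $0$ or $k+1$, so $P$ is not a cusp and
$c\ne0$. If $c=\infty$, take $n_0=1$. Otherwise we need $\beta(F_{n_0})\ne0$. Now $\beta(t^j)$
is $c^j$ times a nonzero polynomial in $j$. If all $\beta(F_n)$ vanished, then $g_j$ would
vanish for large $j$, which is impossible.
\end{proof}

Let $Z\subset X$ be the finite set consisting of the cusps, the zeros and poles of $t$ and
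$\Theta$, and the points with $e_P>1$ or $\kappa_P>1$. Let $W$ be the ring of Witt vectors of
$\overline\F_p$. We call $p$ \emph{good} if the following hold.
\begin{enumerate}
\item[(G1)] $p\nmid6Nmw$, $p>k\kappa+1$ and $t,\Theta\in\Z_p\pow q$.
\item[(G2)] $X$ has a smooth proper model over $W$ to which $t$ and $X\to Y$ extend. Each
residue disc has a $W$-point $P$, its \emph{centre}, and contains no point of $Z$ other than
$P$. If $z$ is a parameter of the disc that vanishes at $P$, then $x$, $\Theta$ and a
parameter of $Y$ at the image of $P$ are powers of $z$ times units of $W\pow z$.
\end{enumerate}
All but finitely many primes are good, by spreading out and Eisenstein's theorem on algebraic
power series.

\begin{lemma}\label{lemma:good}
Suppose Assumption (A) holds with $e>1$, and $\Theta$ vanishes only at the pole of $t$. Then
(G2) holds for all $p\nmid6N$. Such a prime is good if $p>k+1$.
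\end{lemma}

\begin{proof}
Here $X=Y$, $\kappa=1$, and $Z$ consists of the cusps and the elliptic points of $\Gamma$. The
cusps are $W$-points in distinct discs. These discs contain no elliptic points, since CM curves
have potentially good reduction.

Any other disc is the deformation space of an elliptic curve $E/\overline\F_p$ with a cyclic
subgroup $C$ of order $N$. Consider the endomorphisms $\phi$ of $E$ that induce an isomorphism
$w_d(E,C)\cong(E,C)$ for some Atkin--Lehner element $w_d\in\Gamma$, where $d=1$ is allowed.
Modulo scalars they form a finite group acting on the disc. Its order is prime to $p$, because
$\phi^2/d$ is an automorphism of $E$ and $p\ge5$. The fixed points of $\phi$ are the
deformations to which $\phi$ lifts, so the action is faithful. By averaging we find a parameter
$z$ on which the group acts through a character. An elliptic point in the disc is fixed by a
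nontrivial element, so it is the point $z=0$.

By their $q$-expansions, $t$, $dt$ and $\Theta$ have neither a zero nor a pole along the
special fibre. By Weierstrass preparation they are powers of $z$ times units on each disc. The
statement for $dt$ implies the one for $x=t-c$.
\end{proof}

From now on $p$ is good. Let $\mathcal R$ be the $p$-adic completion of $\Z_p[t]_{(p)}$. It is
a subring of the $p$-adic completion of $\Z_p\lau q$, with the same valuation $v$ and with
residue field $\F_p(t)$.

\begin{lemma}\label{lemma:descent}
If \eqref{rational} holds, then $t^\sigma$ and $\Theta/\Theta^\sigma$ lie in $\mathcal R$.
\end{lemma}

\begin{proof}
We apply Hensel's lemma three times. The coefficients of the modular polynomial
$(T-h(p\tau))\prod_b(T-h((\tau+b)/p))$ are $\Gamma$-invariant and have integral $q$-expansions,
so they lie in $\mathcal R$. Modulo $p$ this polynomial is $(T-h^p)(T^p-h)$, and $h^p$ is a
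simple root. Hence $h^\sigma\in\mathcal R$.

Next write $h=u(t)$. Then $u=t^w+\cdots$ has nonzero derivative modulo $p$. Since
$u(t^\sigma)=h^\sigma$ and $t^\sigma\is t^p\pmod p$, we get $t^\sigma\in\mathcal R$.

It follows that the unit $(Dt)^\sigma/Dt=p^{-1}dt^\sigma/dt$ lies in $\mathcal R$. By
Assumption (B), so does $(\Theta/\Theta^\sigma)^{2m}$. By \eqref{rational} the reduction of
$\Theta/\Theta^\sigma$ lies in $\F_p(t)$. As $p\nmid2m$, the lemma follows.
\end{proof}

Let $H\supset\omega$ be the first de Rham cohomology of the universal elliptic curve, with its
Gauss--Manin connection $\nabla$. On a disc without cusps choose a basis $\omega_1,\eta_1$ of
$H$ over $W\pow z$ such that $\omega_1$ spans $\omega$. On a Tate curve we have the canonical
basis $\omega_0,\eta_0$, with $\nabla_D\omega_0=\eta_0$ and $\nabla_D\eta_0=0$. We use the
following standard facts, see \cite[Chapter 3, Appendices 1 and 2]{Ka1} and \cite{Ka2}.
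\begin{enumerate}
\item[(F1)] The Kodaira--Spencer map of $Y$ is an isomorphism. So the $\eta_1$-coordinate of
$\nabla_z\omega_1$ is $z^{\kappa_P-1}$ times a unit.
\item[(F2)] The Frobenius lift $z\mapsto z^p$ of $W\pow z$ gives a semilinear map $\Phi$ on $H$
with $\nabla_z\Phi=pz^{p-1}\Phi\nabla_z$. The elements $\Phi\eta_1$ and $p^{-1}\Phi\omega_1$
form a basis of $H$.
\item[(F3)] Division by the canonical subgroup defines a Frobenius lift $\sigma$ on the
ordinary locus of $Y$, with an associated map $\Phi_\sigma$ on $H$. On a Tate curve, $\sigma$
raises the parameter to the $p$-th power, and $\Phi_\sigma\omega_0=p\omega_0$,
$\Phi_\sigma\eta_0=\eta_0$.
\item[(F4)] The maps attached to two lifts are related by Taylor's formula. Over the $p$-adic
completion of $W\lau z$ it reads
$\Phi_\sigma=\sum_{i\ge0}\frac{(z^\sigma-z^p)^i}{i!}\,\Phi\,\nabla_z^i$.
\end{enumerate}
In (F4) we use that $X\to Y$ is \'etale at the generic point of the special fibre. Hence
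$\sigma$ extends uniquely to the completed local ring of that point, and to the completion of
$W\lau z$, which contains this local ring. In particular, the valuation $v$ of a meromorphic
section can be computed on any disc.

Put $\Fil^j=\omega^j\Sym^{k-j}H\subset\Sym^kH$, with $\Fil^j=\Sym^kH$ for $j\le0$. Let $\pr$ be
the projection onto $\Sym^kH/\Fil^1=\omega^{-k}$. There is a unique meromorphic section
$\tilde f_n$ of $\Sym^kH$ with $\pr\tilde f_n=f_n$ and $\nabla_z\tilde f_n\in\Fil^k$. Indeed,
write $\tilde f_n=\sum_ja_j\omega_1^j\eta_1^{k-j}$. By (F1) the second condition reads
\begin{equation}\label{recursion}
(j+1)z^{\kappa_P-1}(\text{unit})\,a_{j+1}=\frac{da_j}{dz}+b_ja_j+b_j'a_{j-1}
\qquad(0\le j<k),
\end{equation}
with $b_j,b_j'\in W\pow z$ and $a_{-1}=0$. So on each disc without cusps,
\begin{equation}\label{aij}
\tilde f_n=\sum_{i,j}a_{ij}z^i\,\omega_1^j\eta_1^{k-j},\qquad a_{ij}\in W,\quad
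i\ge\ord_Pf_n-k\kappa.
\end{equation}
If $P\notin Z$, only terms with $i\ge0$ occur. In the canonical basis,
\begin{equation}\label{canonical}
\tilde f_n=\sum_{j=0}^k\frac{(-1)^j}{j!}(D^jf_n)\,\omega_0^j\eta_0^{k-j},\qquad
\nabla_D\tilde f_n=\frac{(-1)^k}{k!}(D^{k+1}f_n)\,\omega_0^k.
\end{equation}
Put $\gamma_n=v(LF_n)$. By \eqref{L} and \eqref{canonical} we have
$\gamma_n=v(D^{k+1}f_n)=v(\nabla_z\tilde f_n)$.

\begin{lemma}\label{lemma:taylor}
On a disc without cusps, let $y_0,y_1\in W\pow z$ be the $\eta_1$-coordinates of $\Phi\eta_1$
and $p^{-1}\Phi\omega_1$. Then, in the basis $\eta_1^k$ of $\omega^{-k}$,
\begin{equation}\label{key}
f_n^\sigma\is\sum_{i,j}p^ja_{ij}^\sigma\,z^{pi}\,y_0^{k-j}y_1^j\pmod{p^{k+1+\gamma_n}}.
\end{equation}
\end{lemma}

\begin{proof}
By (F3) the left side is $\pr\Phi_\sigma\tilde f_n$. The right side is $\pr\Phi\tilde f_n$. So
we must estimate the terms with $i\ge1$ in (F4). We have
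$\nabla_z^i\tilde f_n\in p^{\gamma_n}\Fil^{k+1-i}$, and $\Phi$ is divisible by $p^j$ on
$\Fil^j$. Moreover $z^\sigma-z^p$ is divisible by $p$, and $v(p^i/i!)\ge\min(i,k+1)$ because
$p>k+1$. Hence each of these terms is divisible by $p^{k+1+\gamma_n}$.
\end{proof}

\section{Lower bounds}\label{sec:lower}
In this section $s\ge1$, and $p$ is a good prime satisfying \eqref{rational}. Let $\epsilon_n$
be the minimum of $j+v(a_{ij})$, taken over all $P\in Z$ that are not cusps and all terms of
\eqref{aij} with $i<\nu_P$. It is $\infty$ if there are no such terms. Define
$$
\mu_n=\min(k+1+\gamma_n,\ \epsilon_n).
$$
Over $\C$, the sections $\omega_0,\eta_0$ form a holomorphic basis of $H$ on the upper half
plane, and $\omega_0$ spans $\omega$. So \eqref{canonical} and Lemma \ref{lemma:local}(ii) show
that $\tilde f_n$ modulo $\Fil^s$ has order $\ge\nu_P$ at $P$. In other words,
\begin{equation}\label{vanish}
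a_{ij}=0\qquad\text{if }i<\nu_P\text{ and }j<s.
\end{equation}
In particular $\mu_n\ge s$, and $\mu_n=k+1+\gamma_n$ if $s=k+1$.

\begin{proposition}\label{prop:lower}
For all $n\ge1$ we have $v(\Delta_n)\ge\mu_n$.
\end{proposition}

\begin{proof}
We claim that $f_n^\sigma$ modulo $p^{\mu_n}$ has order $\ge p\nu_P$ in $z$ on every disc. On a
disc without cusps this follows from \eqref{key}, since the terms with $i<\nu_P$ are divisible
by $p^{\epsilon_n}$. At a cusp we choose for $z$ a root, of order prime to $p$, of the Tate
parameter. Then $z^\sigma=z^p$, and the claim follows from (F3) and Lemma \ref{lemma:local}(i).

Let $R=\Theta f_n^\sigma=(\Theta/\Theta^\sigma)F_n(t^\sigma)$. By Lemma \ref{lemma:descent},
$R$ modulo $p^{\mu_n}$ is a rational function of $t$ over $\Z/p^{\mu_n}$. Recall that $x$ is
$z^{e_P}$ times a unit. By the claim and Lemma \ref{lemma:local}(i), the order of this rational
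function in $x$ is at least $\rho_c>-1$ if $c\ne\infty$, and at least $\rho_\infty-np>-np$ if
$c=\infty$. Every point of $\PP^1(\overline\F_p)$ is the image of a disc. Hence $R$ is congruent
to a polynomial of degree $<np$. By \eqref{fn} we have $R=F+O(t^{np})$, so this polynomial is
$F_{np}$.
\end{proof}

\begin{proposition}\label{prop:induction}
For all $n\ge1$ we have $\mu_n\ge s\,(1+v(n))$.
\end{proposition}

\begin{proof}
As $\mu_n\ge s$ for all $n$, it suffices to show that $\mu_n\ge s+\mu_{n/p}$ when $p\mid n$. By
Proposition \ref{prop:lower}, $f_n\is f_{n/p}^\sigma$ modulo $p^{\mu_{n/p}}$. Apply $D^{k+1}$
and use $D^{k+1}(f^\sigma)=p^{k+1}(D^{k+1}f)^\sigma$. This gives
$$
\gamma_n\ge\min(\mu_{n/p},\ k+1+\gamma_{n/p})=\mu_{n/p}.
$$
Next let $P\in Z$ be a point that is not a cusp, and let $i$ be the order at $P$ of
$\tilde f_n$ modulo $p^{\gamma_n}$. Suppose that $i<\nu_P$. By \eqref{aij} and (G1) we have
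$\nu_P-p<i<\nu_P$. Since $p\mid\nu_P$, the integer $i$ is prime to $p$. The connection has no
pole on the disc. So the coefficient of $z^{i-1}$ in $\nabla_z\tilde f_n$ is nonzero modulo
$p^{\gamma_n}$, which contradicts $v(\nabla_z\tilde f_n)=\gamma_n$.

Hence $p^{\gamma_n}$ divides all $a_{ij}$ with $i<\nu_P$. By \eqref{vanish} we get
$\epsilon_n\ge s+\gamma_n$, and so $\mu_n\ge s+\gamma_n\ge s+\mu_{n/p}$.
\end{proof}

\section{Upper bounds}\label{sec:upper}
We denote the Hasse invariant by $\mathrm{Ha}$. It is a modular form modulo $p$ of weight $p-1$
with $q$-expansion $1$. Its zeros on $Y$ are the supersingular points, and they are simple.

\begin{theorem}\label{thm:exact}
Suppose Assumption (B) holds and $s\ge1$. For all sufficiently large $p$ satisfying
\eqref{rational} we have $v(\Delta_n)=\mu_n$ for every $n\ge1$.
\end{theorem}

\begin{proof}
In view of Proposition \ref{prop:lower} we suppose that
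$f_n^\sigma\is f_{np}\pmod{p^{\mu_n+1}}$ and derive a contradiction.

\emph{Case 1: $\mu_n=k+1+\gamma_n$.} Put $\phi=p^{-\gamma_n}D^{k+1}f_n$ and
$\psi=p^{-\mu_n}D^{k+1}f_{np}$. By \eqref{L} these are sections of $\omega^{k+2}$ without poles
outside $Z$. Our hypothesis gives $\psi\is\phi^\sigma\is\phi^p\pmod p$ as $q$-series. Hence
$\mathrm{Ha}^{k+2}\psi=\phi^p$ on the special fibre. So $\phi$ modulo $p$ vanishes at all
supersingular points outside the reduction of $Z$. The number of these points tends to infinity
with $p$.

On the other hand, multiply $L$ by the common denominator of its coefficients, and let $\ell$
bound the degrees of the resulting polynomials. Since $LF_n=-L(F-F_n)$, the numerator of $LF_n$
is $t^n$ times a polynomial of degree $<\ell$. By \eqref{L}, the nonzero section $\phi$ modulo
$p$ has at most $\ell\deg t$ zeros outside the reduction of $Z$. This bound is independent of
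$n$ and $p$, so we have a contradiction for large $p$.

\emph{Case 2: $\mu_n=\epsilon_n<k+1+\gamma_n$.} We work on a disc where the minimum
$\epsilon_n$ is attained. We first show that any nontrivial $\overline\F_p$-linear combination
$y$ of $y_0,y_1$ modulo $p$ has order $\le\kappa_P$. By (F2), $y$ is the $\eta_1$-coordinate of
a section $\xi=y\eta_1+y^*\omega_1$ with $\xi(0)\ne0$ and $\nabla_z\xi=O(z^{p-1})$. If $y$ had
order $>\kappa_P$, then $y^*$ would be a unit. By (F1) the $\eta_1$-coordinate of $\nabla_z\xi$
would then have order $\kappa_P-1<p-1$, which is impossible. By factoring into linear forms, we
see that every nonzero homogeneous polynomial of degree $k$ in $y_0,y_1$ has order
$\le k\kappa<p$.

Now take the terms of \eqref{key} with $i<\nu_P$, divide by $p^{\mu_n}$ and reduce modulo $p$.
The result is $\sum_{i<\nu_P}z^{pi}Q_i(y_0,y_1)$, where the $Q_i$ are homogeneous of degree $k$
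and not all zero. For the least $i$ with $Q_i\ne0$, this sum has order $<p(i+1)\le p\nu_P$. So
$f_n^\sigma$ modulo $p^{\mu_n+1}$ has order $<p\nu_P$. But $f_{np}$ has order $\ge p\nu_P$ by
Lemma \ref{lemma:local}(i), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
First let $s\ge1$. Part (i) follows from Propositions \ref{prop:lower} and
\ref{prop:induction}, and part (iii) from Theorem \ref{thm:exact}. If $s=k+1$, part (ii)
follows from (iii), since $v(LF_1)=0$ for large $p$. If $s\le k$, take $n_0$ and $P$ from Lemma
\ref{lemma:local}(iii). By \eqref{canonical} and \eqref{vanish}, some coefficient $a_{is}$ of
$\tilde f_{n_0}$ with $i<\nu_P$ is nonzero. We can choose $z,\omega_1,\eta_1$ over a number
field, independently of the large prime $p$. Then $a_{is}$ is a unit for large $p$, and
$v(\Delta_{n_0})=\mu_{n_0}=s$.

Now let $s=0$. Only (ii) needs proof. If $\Delta_1\is0\pmod p$, then
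$F_p(t)=\Theta^{1-p}\mathrm{Ha}^k$ on the special fibre. The right side has order at most
$(1-p)\ord_P\Theta+k\kappa$ at $P$. By (G1) this is negative if $\rho_c>0$, and it is less than
$-(p-1)e_P$ if $\rho_c>1$. Since $F_p$ is a polynomial of degree $<p$, we get $\rho_c\le0$ for
$c\ne\infty$ and $\rho_\infty\le1$. This contradicts $s=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:apery}]
Suppose Assumption (A) holds and let $c\ne\infty$. If $\Theta$ vanishes at $c$, then $s_c=0$.
Otherwise the exponents at $c$ are $j/e'$ with $0\le j\le k$, where $e'\le\infty$ is the order
of the stabilizer. These include every integer from $0$ to $k/e'$, so $s_c=k+1$. The exponents
at $\infty$ are $\rho+j/e$. Hence the two definitions of $s$ agree.

Condition \eqref{rational} was checked in Section \ref{sec:hecke}, so Theorem \ref{thm:A}
follows from Theorem \ref{thm:B}. The explicit primes come from Section \ref{sec:hecke} if
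$e=\infty$, and from Lemma \ref{lemma:good} and Section \ref{sec:lower} otherwise.

For the Ap\'ery numbers we have $N=6$, $k=2$, $\rho=1$, $e=\infty$ and $s=3$. Ap\'ery's
recurrence gives
$$
(1-34t+t^2)\,LF_n=n^3t^n(A_{n-1}t-A_n).
$$
All $p\ge5$ are good by Lemma \ref{lemma:good}. So Theorem \ref{thm:apery} follows from
Proposition \ref{prop:lower} and Theorem \ref{thm:exact}.
\end{proof}

\section{Some complements}
It remains to treat the CM-values, the counterexample and the converse theorem.

\begin{proof}[Proof of Corollary \ref{cor:CM}]
We may assume $s\ge1$. The elliptic curve $\C/(\Z+\alpha\Z)$ has the endomorphism $c\alpha+d$,
whose minimal polynomial has distinct roots in $\F_p$. So its reduction is ordinary and its
$p$-divisible group splits. It is therefore the canonical lift of its reduction. Let
$P\in Y(W)$ be the corresponding point. Then $\phi^\sigma(P)=\phi(P)^\sigma$ for every function
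$\phi$ on the disc of $P$, see \cite{Ka2}.

By Lemma \ref{lemma:good}, $t$ is regular and $\Theta$ is a unit on this disc. So $t^\sigma$ is
regular there, with $t^\sigma(P)=t_0$, and $\Theta/\Theta^\sigma$ takes a unit value
$\vartheta$ at $P$. Evaluating Theorem \ref{thm:A}(i) at $P$ gives
$F_{np}(t_0)\is\vartheta F_n(t_0)\pmod{(np)^s}$.

We identify $\vartheta$ by the computation in \cite[\S4]{Be}. The function
$\Theta/\Theta^\sigma$ is a root of
$$
\Bigl(1-\frac{\Theta(p\tau)}{\Theta(\tau)}T\Bigr)
\prod_{b=0}^{p-1}\Bigl(p^k-\chi(p)\frac{\Theta((\tau+b)/p)}{\Theta(\tau)}T\Bigr).
$$
The coefficients of this polynomial in $T$ are $\Gamma$-invariant, have integral
$q$-expansions, and have poles only at $t=\infty$. So they lie in $\Z[t]$. Modulo $p$ the
polynomial is divisible by $T^p$ and has leading term $\pm T^{p+1}$. Hence $\vartheta$ is its
only unit root at $t=t_0$.

Put $d'=d+c(\alpha+\overline\alpha)$, so that $dd'\is p\pmod N$. In the proof of
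\cite[Theorem 1.7]{Be} it is shown that a matrix in $\Gamma_0(N)$ with bottom row $(-c,d')$
sends $\alpha$ to $(\alpha+b)/p$ for some $b\in\Z$. The root belonging to this $b$ is
$$
\frac{\chi(p)p^k}{\chi(d')(c\overline\alpha+d)^k}=\chi(d)(c\alpha+d)^k.
$$
This is a unit, so it equals $\vartheta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Put $u=t+at^2$ and $G(u)=\sum\binom{2j}j^2u^j$. The equation of $F$ is the pullback of the
Legendre equation of $G$, and the two have the same $q$. So $u(t^\sigma)=u^\sigma$. Theorem
\ref{thm:A} for $G$, where $N=4$, $k=1$ and $e=\infty$, gives
$$
\frac{F(t)}{F(t^\sigma)}=\frac{G(u)}{G(u^\sigma)}\is G_p(u)\is
\sum_{j<p/2}\binom{2j}j^2u^j\pmod{p^2}.
$$
The right side has degree $<p$ in $t$, so it is congruent to $F_p(t)$.

For the second statement we consider the coefficient $g_{p^2}-g_p$ of $t^{p^2}$ in $\Delta_p$.
We have
$$
g_n=\sum_{i+j=n}\binom{2j}j^2\binom ji a^i.
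$$
Let $n=p^2$ and $0<i\le j$. Then $p^2/2<j<p^2$, so $p\mid\binom{2j}j$. Suppose moreover that
$p\nmid i$. If the last digit of $j$ in base $p$ exceeds $p/2$, then $p^2\mid\binom{2j}j$.
Otherwise it is smaller than the last digit of $i$, and $p\mid\binom ji$. So the coefficient of
$a^i$ is always divisible by $p^2$, and by $p^3$ if $p\nmid i$. It follows that $g_{p^2}$
modulo $p^4$ depends only on $a$ modulo $p$.

On the other hand $g_p=\binom{2p}p^2+p^2Q(a)$, where $Q\in\Z[a]$ has degree $\le(p-1)/2$. Its
linear coefficient $(p-1)\binom{2p-2}{p-1}^2/p^2$ is a unit. So $Q'(a)\not\is0\pmod p$ for at
least $(p+3)/2$ classes modulo $p$. Each of them contains at most one class modulo $p^2$ with
$g_{p^2}\is g_p\pmod{p^4}$. The congruence thus fails for at least $(p+3)(p-1)/2>p^2/2$ classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
Write $L$ as a polynomial in $\theta$ with coefficients in $\Z[t]$ of degree $\le\ell$. In this
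proof $\lambda=\log q$, $D=d/d\lambda$ and $f=1/F$. Define $b_i\in\Q\pow t$ by
$L(F\phi)=\sum_ib_iD^i\phi$. These series are $p$-integral for the primes in question. Let
$j\le k+1$ be minimal with $b_j\ne0$. Then $j\ge2$, and $F\lambda^i$ is a solution for $i<j$.

\emph{Step 1: if $j<s$, then $D^jf=Ct$ for a constant $C\ne0$.} Since $L$ is irreducible,
$F\ne1$. So $D^jf=t\psi(t)$ with $0\ne\psi\in\Q\pow t$. Apply $\sum b_iD^i$ to the congruence
$F_p/F\is f^\sigma\pmod{p^{j+1}}$. We get
$$
LF_p\is p^j\,b_j(t)\,t^p\psi(t^p)\pmod{p^{j+1}}.
$$
The left side is $t^p$ times a polynomial of degree $<\ell$. So $b_j(t)\psi(t^p)$ modulo $p$ is
a polynomial of degree $<\ell$. It is nonzero for large $p$, and this forces $\psi(0)\ne0$.
Comparing the terms of degree $<p$ for infinitely many $p$, we see that $b_j$ is a polynomial of
degree $<\ell$. Then $b_j(t)(\psi(t^p)-\psi(0))$ vanishes modulo infinitely many $p$. Hence
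$\psi$ is constant.

\emph{Step 2: a family of conjugates.} Let $K$ be the Picard--Vessiot field of $L$, viewed as a
field of meromorphic functions on a small disc of regular points. The differential Galois group
is reductive, since $L$ is irreducible. Its Lie algebra contains the logarithm $M$ of the
monodromy at $0$, which has a single Jordan block. By the Jacobson--Morozov theorem, $M$ belongs
to an $\mathfrak{sl}_2$-triple in this Lie algebra. Let $E$ be the other nilpotent member. Then
$F,EF,\ldots,E^{i-1}F$ is a basis of $\ker M^i$ for $i\le k+1$. In particular $\lambda_1=EF/F$
is a polynomial of degree one in $\lambda$.

For $\xi\in\C$ put $A(\xi,t)=\exp(\xi E)F$. This is a polynomial of degree $k$ in $\xi$, and its
coefficients form a basis of solutions. The automorphism $\exp(\xi E)$ of $K$ sends $\lambda_1$
to
$$
y=\frac{\partial_\xi A}{A}=\sum_i\frac{m_i}{\xi-\xi_i(t)}.
$$
Here, after shrinking the disc, the roots $\xi_i(t)$ of $A$ are holomorphic and distinct, with
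multiplicities $m_i$. They are not all constant, because the coefficients of $A$ are linearly
independent. Say $\xi_1'(t_1)\ne0$. For $\xi=\xi_1(t_1)$ the function $y$ has a simple pole at
$t_1$, so it is not the derivative of an element of $K$. Hence $\lambda$ is not a derivative in
$K$ either.

If $D^jf=Ct$, then $\lambda=\frac d{dt}(t\lambda-C^{-1}D^{j-1}f)$ is such a derivative. By Step
1 we conclude that $s\le j\le k+1$.

\emph{Step 3: the case $s\ge3$.} Now $F,F\lambda,F\lambda^2$ span $\ker M^3$. So
$E^2F=F\,Q(\lambda_1)$ for a quadratic polynomial $Q$ with constant coefficients. Applying
$\exp(\xi E)$ gives $\partial_\xi y=Q(y)-y^2$. Since $y=k/\xi+O(\xi^{-2})$ as $\xi\to\infty$,
the right side must be $-y^2/k$. Hence $1/y=1/\lambda_1+\xi/k$ and $A=F(1+\xi\lambda_1/k)^k$.
The coefficients of this polynomial span the same space as $F,F\lambda,\ldots,F\lambda^k$.
\end{proof}

\section{Appendix: the standard examples}
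We apply our results to the $25$ equations in \cite[Appendices B and C]{Be} and keep the names
used there. All but five satisfy Assumption (A). The remaining five satisfy Assumption (B):
\begin{itemize}
\item[--] For ${}_2F_1(1/4,3/4;1|64t)$ and ${}_3F_2(1/6,1/2,5/6;1,1|1728t)$ take $h=t$.
\item[--] For ${}_2F_1(1/6,5/6;1|432t)$ take $h=1/J=t(1-432t)$.
\item[--] For Zagier {\bf D}, where $t$ is a Hauptmodul for $\Gamma_1(5)$, take $h=1/J$.
\item[--] For Cooper $s_{18}$ take $w=3$ and $\Gamma=\Gamma_0(2)+\langle2\rangle$. Here
$h=t^3/(1-12t)^2$ and $F=(1-12t)^{-1/2}\,{}_3F_2(1/4,1/2,3/4;1,1|256h)$.
\end{itemize}
In these cases \eqref{rational} follows from the Lucas property. This is classical for the
three hypergeometric series and is proven in \cite{MS} for the other two.

At all finite singularities $c\ne0$ the exponents are $0,0$ or $0,\frac12,1$. So $s=s_\infty$.
For all sufficiently large $p$ and all $n$, the valuation $v(\Delta_n)$ equals the valuation of
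the modulus in the following table.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|l|}
\hline
case & $k$ & $s$ & exact modulus\\
\hline
hypergeometric ${}_2F_1$ & $1$ & $2$ & $(np)^2g_n$\\
Zagier {\bf A}--{\bf F} & $1$ & $2$ & $(np)^2\gcd(g_{n-1},g_n)$\\
hypergeometric ${}_3F_2$ & $2$ & $3$ & $(np)^3g_n$\\
Almkvist $(\alpha),(\gamma),(\delta),(\epsilon),(\zeta),(\eta)$ & $2$ & $3$ &
$(np)^3\gcd(g_{n-1},g_n)$\\
Cooper $s_7,s_{10},s_{18}$, Hadamard products & $2$ & $2$ &
$\gcd\bigl((np)^3g_n,\ p^2n(en-1)g_{n-1}\bigr)$\\
\hline
\end{tabular}
\end{center}
\medskip

In the last row $e=3,4,4$ for $s_7,s_{10},s_{18}$, and $e=2$ for the two Hadamard products. The
modulus $(np)^3g_n$ also occurs in \cite{MP}, for certain weighted sums at CM-values with
$g_n=(4n)!/n!^4$.

To check the table, note that each operator can be written as
$\theta^{k+1}-tQ_1(\theta)+t^2Q_2(\theta+1)$. It sends $F_n$ to
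$-n^{k+1}g_nt^n+Q_2(n)g_{n-1}t^{n+1}$. In the hypergeometric cases $Q_2=0$. Up to a nonzero
constant, $Q_2(n)$ is $n^{k+1}$ in the second and fourth rows and $n(e^2n^2-1)$ in the last. So
Theorem \ref{thm:B}(iii) gives the first four rows.

In the last row the exponents at $\infty$ are $1-1/e,\,1,\,1+1/e$. At a pole $P$ of $t$ we have
$e_P=e$ and $\kappa_P=1$, and the expansion of $f_n$ starts with a unit times
$g_{n-1}z^{1-en}$. By \eqref{recursion}, the only coefficient with $i<\nu_P$ is $a_{-en-1,2}$,
which is a unit times $n(en-1)g_{n-1}$. The points with $c\ne\infty$ contribute nothing, since
$s_c=3$ there. Hence $\epsilon_n=2+v(n(en-1)g_{n-1})$, and Theorem \ref{thm:exact} gives the
last row.

\begin{thebibliography}{99}

\bibitem{Be} F. Beukers, \emph{Supercongruences using modular forms}, arXiv:2403.03301.

\bibitem{BTY} F. Beukers, W.-L. Tsai, D. Ye, \emph{Lucas congruences using modular forms},
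Bull. London Math. Soc. 57 (2025).

\bibitem{BV2} F. Beukers, M. Vlasenko, \emph{Dwork crystals II}, Int. Math. Res. Not. (2021).

\bibitem{BV3} F. Beukers, M. Vlasenko, \emph{Dwork crystals III: from excellent Frobenius lifts
towards supercongruences}, Int. Math. Res. Not. (2023), arXiv:2105.14841.

\bibitem{Co} R. Coleman, \emph{Classical and overconvergent modular forms}, Invent. Math. 124
(1996), 215--241.

\bibitem{Dw} B. Dwork, \emph{$p$-adic cycles}, Publ. Math. IH\'ES 37 (1969), 27--115.

\bibitem{GZ} V. J. W. Guo, W. Zudilin, \emph{Dwork-type supercongruences through a creative
$q$-microscope}, J. Combin. Theory Ser. A 178 (2021).

\bibitem{Ka1} N. M. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, in:
Modular Functions of One Variable III, Lecture Notes in Math. 350, Springer, 1973, 69--190.

\bibitem{Ka2} N. M. Katz, \emph{Travaux de Dwork}, S\'eminaire Bourbaki, exp. 409, Lecture Notes
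in Math. 317, Springer, 1973, 167--200.

\bibitem{MS} A. Malik, A. Straub, \emph{Divisibility properties of sporadic Ap\'ery-like
numbers}, Res. Number Theory 2 (2016).

\bibitem{MV} A. Mellit, M. Vlasenko, \emph{Dwork's congruences for the constant terms of powers
of a Laurent polynomial}, Int. J. Number Theory 12 (2016), 313--321.

\bibitem{MP} V. Men\dj u\v si\'c, S. Pineda Montoya, \emph{Integral difference quotients and
cubic Fricke supercongruences}, arXiv:2612.30971.

\bibitem{PM} S. Pineda Montoya, \emph{Quadratic supercongruences for total-degree truncations
of factorial-ratio series}, arXiv:2612.14385.

\bibitem{Sc} A. J. Scholl, \emph{Modular forms and de Rham cohomology; Atkin--Swinnerton-Dyer
congruences}, Invent. Math. 79 (1985), 49--77.

\bibitem{Sh} A. Shvets, \emph{Supercongruences modulo $p^{4r}$ for the coefficients of
${}_2F_1(1/3,1/3;1;27z)^3$}, arXiv:2606.15462.

\bibitem{SY} Z.-H. Sun, D. Ye, \emph{Supercongruences via Beukers' method}, arXiv:2408.09776.

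\bibitem{Za} D. Zagier, \emph{Elliptic modular forms and their applications}, in: The 1-2-3 of
Modular Forms, Springer, 2008, 1--103.

\end{thebibliography}
\end{document}
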